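\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ld}{\dot L^2}
\newcommand{\Hd}[1]{\dot H^{#1}_{per}}
\newcommand{\Cd}{\dot C^\infty}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of convergence for the sixth-order convective
Cahn--Hilliard equation with small deposition rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Rybka and Wheeler: if the
deposition rate is small, then every spatially periodic, zero-mean solution of
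the one-dimensional sixth-order convective Cahn--Hilliard equation tends to a
steady state. Adding one explicit term to the energy yields a bounded functional
that decreases at least in proportion to the speed of the solution, so that
trajectories have finite length. No abstract theory of dynamical systems is
used. The theorem allows a null set of exceptional periods. Our proof leaves
out only the multiples of $2\pi$, and a short supplement covers these too.
\end{abstract}

\section{Introduction}

Savina {\it et al.}~\cite{savina} modelled the faceting of a growing crystal
surface by an equation for its height $h$. In one space dimension it reads
\[
 h_t=\frac\delta2 h_x^2+\Delta\big(\Delta^2h-(W'(h_x))_x\big),
 \qquad W(u)=\frac14(u^2-1)^2 .
\]
The variable $x$ ranges over $\bT=\bR/L\bZ$, and $\delta$ is the deposition
rate. The slope $u=h_x$ has zero mean and solves
\begin{equation}\label{eq}
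 u_t=X_\delta(u):=\delta uu_x+\Delta^2(\Delta u-W'(u))
 \quad\hbox{in }\bT\times\bR_+,\qquad u(\cdot,0)=u_0 .
\end{equation}

Stationary solutions are the subject of \cite{kemw}, weak solutions were
constructed in \cite{kr}, and a global attractor in \cite{knr}. Computations in
\cite{knr} indicated that solutions stabilise when $\delta$ is small. Rybka and
Wheeler \cite[Theorem 1.1]{rw} proved this for all $L$ outside a null set $E$,
which comes from Sard's theorem and contains the multiples of $2\pi$. Our
purpose is to give a short proof of their theorem, with an explicit $E$.

\begin{theorem}\label{th-main}
Let $E=\{2\pi,4\pi,6\pi,\ldots\}$ and $L\in(0,\infty)\setminus E$. There is a
$\delta_2=\delta_2(L)>0$ for which the following holds. Whenever
$|\delta|<\delta_2$ and $u_0\in\Ld$, problem \eqref{eq} has a unique solution
$u$, and there is a steady state $\bar u$ of \eqref{eq} such that
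$u(t)\to\bar u$ in $\Hd{k}$ as $t\to\infty$, for every $k\in\bN$.
\end{theorem}

Here $\Ld$, $\Hd{s}$ and $\Cd$ consist of the elements of $L^2(\bT)$,
$H^s(\bT)$ and $C^\infty(\bT)$ with zero mean. Solutions are understood in the
class $C([0,\infty);\Ld)\cap C((0,\infty);\Hd6)\cap C^1((0,\infty);\Ld)$.

The method also reaches the periods in $E$, which were left open in \cite{rw}.
This addition is confined to Section~\ref{s-res} and plays no part in the proof
of Theorem~\ref{th-main}.

\begin{theorem}\label{th-res}
The conclusion of Theorem~\ref{th-main} holds for $L\in E$ as well.
\end{theorem}

The argument in \cite{rw}, which is the only earlier proof known to us, counts
the equilibria for $\delta=0$, continues them and their spectra to
$\delta\ne0$, and establishes a Liouville theorem for eternal solutions. It then
applies the stability theorem for gradient semigroups of
Carvalho--Langa--Robinson \cite{clr} and the convergence theorem of
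Hale--Raugel \cite{hr}. The route through \cite{clr} was recently followed for
a related model in \cite{mrw}. From this programme we need only one fact,
namely that the linearisation at a non-trivial equilibrium for $\delta=0$ has a
one-dimensional kernel. We prove it afresh by explicit identities.

Let us describe the proof. For $\delta=0$, equation \eqref{eq} is the gradient
flow of
\[
 \cF[u]=\int_\bT\Big(\frac12u_x^2+W(u)\Big)dx
 \quad\hbox{in}\quad H=\Hd{-2},\qquad
 (f,g)_H=\int_\bT\Delta^{-1}f\,\Delta^{-1}g\,dx .
\]
The linearisation of $X_0$ at $u$ is
\[
 \cL_uw=\Delta^2\big(w_{xx}-(3u^2-1)w\big),
\]
and it is symmetric in $H$. Along a solution of \eqref{eq} we consider
\begin{equation}\label{defQ}
 v=u_t,\qquad r=\|v\|_H,\qquad Q=\frac{(\cL_uv,v)_H}{\|v\|_H}.
\end{equation}
Thus $r$ is the speed, and $Q=dr/dt$ when $\delta=0$. We show that, for small
$\delta$,
\[
 \frac{d\cF}{dt}\le-r^2+C|\delta|r
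 \qquad\hbox{and}\qquad
 \frac{dQ}{dt}\ge c_0r-C_0r^2 .
\]
The quadratic terms cancel in the derivative of the bounded quantity
$\cF-Q/C_0$, which therefore decreases at a rate of at least $cr$. Hence $r$ is
integrable in time and the solution converges.

The second inequality requires that a small velocity cannot point almost along
the neutral direction $u_x$. In other words, we must rule out slow drift along
a circle of translated equilibria. We do this in Section~\ref{s-ss}, using the
symmetry $u(x)\mapsto-u(-x)$ of \eqref{eq}. Section~\ref{s-ex} supplies
existence and uniform bounds, and Section~\ref{s-conv} proves the two
inequalities and Theorem~\ref{th-main}.

Several ingredients have classical sources. Proving convergence through finite
length is \L ojasiewicz's idea, although his inequality is not used here.
Energies with a correction term serve this end in Haraux--Jendoubi \cite{hj}.
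The differentiation of $Q$ is a version of the logarithmic convexity
computation of Agmon--Nirenberg \cite{an}. That a reflection symmetry prevents
drift is a familiar principle of equivariant dynamics, see \cite{krupa}. The
zero-mean Cahn--Hilliard equilibria on an interval were counted by Zheng
\cite{zheng}. Our identities for equilibria come from Miura's transformation
\cite{miura} and from the fact that the linearisation is built on a Lam\'e
operator. Section~\ref{s-ex} combines the Fujita--Kato contraction \cite{fk}
with an energy estimate of the kind found in \cite{ek,knr}.

\paragraph{A note on notation.}
We write $\Delta=\partial_x^2$, $\|\cdot\|$ for the $L^2$ norm, and
$\|f\|_s=\|(-\Delta)^{s/2}f\|$ for the norm of $\Hd{s}$. For smooth periodic
$f$ and $g\in\Cd$ we have
\[
 (\Delta^2f,g)_H=\int_\bT fg\,dx,\qquad
 \|\Delta^2f\|_{-4}\le\|f\|,\qquad \|f_x\|_H\le C\|f\| .
\]
On a compact subset of $\Cd$, convergence in $H$ is equivalent to convergence
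in every $\Hd{k}$. We always assume $|\delta|\le1$. The positive constants $c$
and $C$ may change from line to line. They never depend on $\delta$, $u_0$ or
$t$.

\section{Steady and almost steady states of \texorpdfstring{\eqref{eq}}{(1.1)}}
\label{s-ss}

We first show that the equilibria for $\delta=0$ are odd up to a shift, and
find the kernel of the linearisation at each of them. We then deduce that, for
small $\delta$, small velocities stay away from this kernel.

\subsection{Equilibria for \texorpdfstring{$\delta=0$}{delta equal to zero}}

\begin{lemma}\label{l-odd}
If $\phi\in\Cd$ and $X_0(\phi)=0$, then $\phi_{xx}=\phi^3-\phi$, and some
translate of $\phi$ is odd.
\end{lemma}

\begin{proof}
By periodicity, $\phi_{xx}=\phi^3-\phi+\lambda$ with a constant $\lambda$. Let
$h$ be a primitive of $\phi$. It is periodic, because $\phi$ has zero mean.
Integrating the identity
\[
 \Big(e^{-\sqrt2h}\big(\sqrt2\,\phi_x+\phi^2-1\big)\Big)_x
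 =\sqrt2\,\lambda\,e^{-\sqrt2h}
\]
over $\bT$ gives $\lambda=0$. After a shift we have $\phi(0)=0$. Then $\phi(x)$
and $-\phi(-x)$ solve the same initial value problem, so they are equal.
\end{proof}

\begin{lemma}\label{l-ker}
Let $\phi\in\Cd$ and $X_0(\phi)=0$. Suppose that $\phi\ne0$ or $L\notin E$.
Then the kernel of $\cL_\phi$ in $\Cd$ is $\bR\phi_x$, and
\begin{equation}\label{coer}
 \|w\|\le C_\phi\big(\|\cL_\phi w\|_{-4}+|(w,\phi_x)_H|\big)
 \qquad\hbox{for all }w\in\Cd .
\end{equation}
\end{lemma}

\begin{proof}
Set $a=\max|\phi|$. At a point where $|\phi|=a$ we have
$a^4-a^2=\phi\phi_{xx}\le0$. The value $a=1$ would force $\phi\equiv\pm1$ by
uniqueness for the ODE, so $a<1$. The first integral of the ODE is
\begin{equation}\label{first}
 2\phi_x^2=(1-\phi^2)^2-(1-a^2)^2=(a^2-\phi^2)(2-a^2-\phi^2).
\end{equation}
Write $\ell w=w_{xx}-(3\phi^2-1)w$, so that $\cL_\phi=\Delta^2\ell$. We have
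$\ell\phi_x=0$ and
\[
 \ell(1-\phi^2)=(1-\phi^2)^2-2\phi_x^2=(1-a^2)^2 .
\]
Suppose that $w\in\Cd$ and $\cL_\phi w=0$. Then $\ell w$ equals a constant $b$,
and
\[
 b\int_\bT(1-\phi^2)\,dx=\int_\bT w\,\ell(1-\phi^2)\,dx
 =(1-a^2)^2\int_\bT w\,dx=0 .
\]
Hence $\ell w=0$. If $\phi=0$, this says $w_{xx}+w=0$, and $w=0$ because
$L\notin E$. If $\phi\ne0$, we define on $\bR$
\[
 \psi(x)=\phi(x)-\phi_x(x)\int_0^xg(y)\,dy,
 \qquad g=\frac{a^2+\phi^2}{2-a^2-\phi^2}\ge\frac{a^2}2 .
\]
By \eqref{first}, the Wronskian of $\phi_x$ and $\psi$ is
\[
 \phi_x\psi_x-\phi_{xx}\psi=\phi_x^2(1-g)-\phi\phi_{xx}
 =(a^2-\phi^2)(1-a^2-\phi^2)+\phi^2-\phi^4=a^2-a^4>0 .
\]
In particular, the zeros of $\phi_x$ are simple. Differentiation gives
$\phi_x\,\ell\psi=0$, so $\phi_x$ and $\psi$ form a fundamental system for
$\ell$. Since $\psi$ is unbounded and $w$ is periodic, $w\in\bR\phi_x$.

Finally, let $P$ denote subtraction of the mean. The operator $P\ell$ is
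self-adjoint on $\Ld$ with compact resolvent, its kernel is $\bR\phi_x$, and
$\|P\ell w\|=\|\cL_\phi w\|_{-4}$. Hence each $w\in\Cd$ satisfies
$\|w-\alpha\phi_x\|\le C\|\cL_\phi w\|_{-4}$ for some $\alpha\in\bR$. As
$|\alpha|\,\|\phi_x\|_H^2\le|(w,\phi_x)_H|+C\|w-\alpha\phi_x\|$, we obtain
\eqref{coer}.
\end{proof}

\subsection{Almost steady states for small \texorpdfstring{$\delta$}{delta}}

The next result excludes drift. Its proof applies \eqref{coer} twice, first to
the even part of the state and then to the velocity.

\begin{proposition}\label{p-gap}
Let $K'\subset\Cd$ be compact and invariant under shifts. Suppose that
$L\notin E$ or $0\notin K'$. Then there is an $\varepsilon>0$ such that, for
$u\in K'$, $|\delta|\le\varepsilon$ and $v=X_\delta(u)$,
\[
 \|v\|_H\le\varepsilon\quad\Longrightarrow\quad
 \|\cL_uv\|_H\ge\varepsilon\|v\| .
\]
\end{proposition}

\begin{proof}
Otherwise there are $u_n\in K'$ and $\delta_n\to0$ such that the functions
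$v_n=X_{\delta_n}(u_n)$ satisfy
\begin{equation}\label{contra}
 \|v_n\|_H\to0,\qquad \|\cL_{u_n}v_n\|_H<\tfrac1n\|v_n\| .
\end{equation}
In particular $v_n\ne0$. Along a subsequence, $u_n\to\phi\in K'$ in $\Cd$, and
$X_0(\phi)=0$. Conditions \eqref{contra} are unaffected by shifts of $u_n$, so
by Lemma~\ref{l-odd} we may assume that $\phi$ is odd. We then replace each
$u_n$ by a translate that minimises the $H$-distance to $\phi$. We still have
$u_n\to\phi$ in $H$, hence in $\Cd$, and minimality gives
$(u_n,\phi_x)_H=-((u_n)_x,\phi)_H=0$.

Split $u_n=p_n+e_n$ into its odd and even parts. Then $p_n\to\phi$ and
$e_n\to0$ uniformly. Odd and even functions are orthogonal in every $\Hd{s}$,
and $\phi_x$ is even, so $(e_n,\phi_x)_H=0$. The even part of $v_n$ is
\[
 v_n^{\rm ev}=\cL_\phi e_n+R_n,\qquad
 R_n=\delta_n(p_ne_n)_x+\Delta^2\big((3\phi^2-3p_n^2-e_n^2)e_n\big),
\]
and $\|R_n\|_{-4}\le o(1)\|e_n\|$. Applying \eqref{coer} to $e_n$ we get
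$\|e_n\|\le C_\phi\|v_n^{\rm ev}\|_{-4}+o(1)\|e_n\|$. Thus
$\|e_n\|\le C\|v_n\|$ for large $n$. Since $\cL_\phi$ is symmetric in $H$ and
annihilates $\phi_x$,
\[
 |(v_n,\phi_x)_H|=|(v_n^{\rm ev},\phi_x)_H|=|(R_n,\phi_x)_H|
 \le\|R_n\|_{-4}\|\phi_x\|\le o(1)\|v_n\| .
\]
Moreover, by \eqref{contra},
\[
 \|\cL_\phi v_n\|_{-4}\le C\|\cL_{u_n}v_n\|_H+3\|(u_n^2-\phi^2)v_n\|
 \le o(1)\|v_n\| .
\]
Now \eqref{coer} applied to $v_n$ gives $\|v_n\|\le o(1)\|v_n\|$, a
contradiction.
\end{proof}

\section{Existence and uniform bounds}\label{s-ex}

The arguments in this section are standard. We give them because we need $L^2$
data and bounds that are uniform in $\delta$.

\begin{proposition}\label{p-ex}
Let $L>0$. There is a compact, shift-invariant set $K\subset\Cd$, depending
only on $L$, with the following property. For $|\delta|\le1$ and $u_0\in\Ld$,
problem \eqref{eq} has a unique solution $u$. It is smooth for $t>0$, and
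$u(t)\in K$ for all $t\ge2$.
\end{proposition}

\begin{proof}
{\it Step 1. Local solutions.}
With $F(u)=\delta uu_x-\Delta^2W'(u)$, we write \eqref{eq} as
\begin{equation}\label{duh}
 u(t)=e^{t\Delta^3}u_0+\int_0^te^{(t-s)\Delta^3}F(u(s))\,ds .
\end{equation}
Fourier series give
$\|e^{t\Delta^3}f\|_{\alpha+\beta}\le C_\beta t^{-\beta/6}\|f\|_\alpha$ for
$\beta\ge0$. The embedding $H^{1/3}\subset L^6$ gives
\[
 \|F(u)-F(\tilde u)\|_{-4}
 \le C\big(1+\|u\|_{1/3}^2+\|\tilde u\|_{1/3}^2\big)\|u-\tilde u\|_{1/3}.
\]
We use the norm $\sup_{0<t\le T}t^{1/18}\|u(t)\|_{1/3}$. Since
\[
 t^{1/18}\int_0^t(t-s)^{-13/18}s^{-1/6}\,ds=Ct^{1/6},
\]
the right-hand side of \eqref{duh} is a contraction on a ball in this norm,
where the radius and $T\le1$ depend only on a bound for $\|u_0\|$. The fixed
point depends continuously on $u_0$ and satisfies
$\|F(u(s))\|_{-4}=O(s^{-1/6})$. By \eqref{duh}, it lies in $C([0,T];\Ld)$ and
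is locally bounded in $\Hd1$ for $t>0$. As $H^k$ is an algebra for $k\ge1$, we
have $\|F(u)\|_{k-4}\le C_k(1+\|u\|_k^3)$. So \eqref{duh}, restarted at time
$t$, yields
\begin{equation}\label{boot}
 \|u(t+\tau)\|_{k+1}\le C_k\tau^{-1/6}\Big(1+\sup_{[t,t+\tau]}\|u\|_k^3\Big),
 \qquad 0<\tau\le1,\quad k\ge1 .
\end{equation}
Thus $u$ is a smooth solution for $t>0$. Any other solution $\tilde u$,
restarted at a time $t_0>0$, is continuous in $\Hd{1/3}$. The contraction
estimate on short intervals then identifies it with the fixed point for the
datum $\tilde u(t_0)$. Letting $t_0\to0$ proves uniqueness.

{\it Step 2. Uniform bounds.}
Set $y=1+\cF[u]$. Then $\|u\|_1^2+\int_\bT u^4\,dx\le Cy$, and consequently
$\|u\|_H\le Cy^{1/4}$ and $\|uu_x\|_H^2\le Cy$. From
\[
 -(X_0(u),u)_H=\int_\bT(u_x^2+u^4-u^2)\,dx\ge2y-C
\]
we infer that $y^{3/4}\le C(1+\|X_0(u)\|_H)$. Therefore
\[
 \frac{dy}{dt}=-(X_0(u),u_t)_H
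 \le-\frac12\|X_0(u)\|_H^2+\frac12\|uu_x\|_H^2\le Cy-cy^{3/2}.
\]
This is a linear inequality for $y^{-1/2}$, and it gives
$y(t)^{-1/2}\ge\frac cC(1-e^{-Ct/2})$, whatever $u_0$ is. Hence the solution is
global, and $\|u(t)\|_1\le M_1$ for $t\ge1$. Induction on $k$, using
\eqref{boot} with $\tau=2^{-k}$, gives $\|u(t)\|_k\le M_k$ for $t\ge2-2^{1-k}$,
where $M_k$ depends only on $k$ and $L$. We take
$K=\{f\in\Cd:\ \|f\|_k\le M_k\hbox{ for all }k\ge1\}$, which is compact by
Rellich's theorem.
\end{proof}

\section{A convergence result}\label{s-conv}

From now on $u$ is a solution of \eqref{eq}, $t\ge2$, and $v$, $r$, $Q$ are
given by \eqref{defQ}. If $r$ vanishes at some time, then by uniqueness $u$ is
stationary from that time on, and there is nothing to prove. So we assume that
$r>0$. By Proposition~\ref{p-ex}, each Sobolev norm of $u$ and of
$v=X_\delta(u)$ is bounded independently of $\delta$, $u_0$ and $t$. The same
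is then true of $\cF=\cF[u]$ and of $|Q|\le\|\cL_uv\|_H$. The energy satisfies
\begin{equation}\label{energy}
 \frac{d\cF}{dt}=-(X_0(u),v)_H=-r^2+\delta(uu_x,v)_H\le-r^2+C|\delta|r .
\end{equation}

\subsection{An inequality for \texorpdfstring{$Q$}{Q}}

For Theorem~\ref{th-main}, only the case $K'=K$ of the following statement is
needed.

\begin{proposition}\label{p-Q}
Let $K'\subset K$ satisfy the assumptions of Proposition~\ref{p-gap}. There are
positive constants $\delta_1$, $c_0$, $C_0$, depending only on $L$ and $K'$,
such that for $|\delta|\le\delta_1$
\begin{equation}\label{ineqQ}
 \frac{dQ}{dt}\ge c_0r-C_0r^2\qquad\hbox{whenever }u(t)\in K' .
\end{equation}
\end{proposition}

\begin{proof}
Put $m=\|\cL_uv\|_H$, so that $|Q|\le m$. We have
\[
 rQ=-\int_\bT\big(v_x^2+(3u^2-1)v^2\big)dx,\qquad
 \frac{dr}{dt}=\frac{(v,v_t)_H}{r},\qquad v_t=\cL_uv+\delta(uv)_x .
\]
Differentiating the first identity and inserting the other two, we find
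\begin{align*}
 r\frac{dQ}{dt}
 &=\Big(2\cL_uv-\frac Qrv,\ v_t\Big)_H-6\int_\bT uv^3\,dx\\
 &=2m^2-Q^2+\delta\Big(2\cL_uv-\frac Qrv,\ (uv)_x\Big)_H-6\int_\bT uv^3\,dx\\
 &\ge m^2-C|\delta|\,m\|v\|-C\|v\|_{L^\infty}\|v\|^2 .
\end{align*}
By interpolation,
$\|v\|_{L^\infty}\le C\|v\|_1\le C\|v\|_{-2}^{1/2}\|v\|_4^{1/2}\le Cr^{1/2}$.
Young's inequality now gives
\begin{equation}\label{preQ}
 r\frac{dQ}{dt}\ge\frac12m^2-C_1(\delta^2+r^{1/2})\|v\|^2 .
\end{equation}
Take $\varepsilon$ from Proposition~\ref{p-gap}, and fix a positive
$\delta_1\le\min\{1,\varepsilon\}$ with
$C_1(\delta_1^2+\delta_1^{1/2})\le\varepsilon^2/4$.

If $r\le\delta_1$, then $m\ge\varepsilon\|v\|$. The right-hand side of
\eqref{preQ} is then at least $\frac14\varepsilon^2\|v\|^2\ge c_0r^2$ for a
suitable $c_0>0$, and so $dQ/dt\ge c_0r$. If $r>\delta_1$, then \eqref{preQ}
gives $dQ/dt\ge-C/\delta_1$. In both cases \eqref{ineqQ} holds with
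$C_0=c_0/\delta_1+C/\delta_1^3$.
\end{proof}

\subsection{Proof of the main result}\label{s-main}

Let $L\notin E$. Then Proposition~\ref{p-Q} applies with $K'=K$. By
\eqref{energy} and \eqref{ineqQ}, there is a $\delta_2\in(0,\delta_1]$,
depending only on $L$, such that for $|\delta|<\delta_2$ and $t\ge2$
\[
 \frac d{dt}\Big(\cF-\frac Q{C_0}\Big)
 \le-\Big(\frac{c_0}{C_0}-C|\delta|\Big)r\le-\frac{c_0}{2C_0}\,r .
\]
Since $\cF$ and $Q$ are bounded,
\[
 \int_2^\infty\|u_t\|_H\,dt\le C .
\]
Hence $u(t)$ has a limit $\bar u$ in $H$. As $u(t)$ stays in the compact set
$K$, the convergence holds in every $\Hd{k}$. Consequently
$u_t=X_\delta(u)\to X_\delta(\bar u)$, and this limit must be zero because
$u(t)$ converges. Theorem~\ref{th-main} is proved. \qed

\section{The exceptional periods}\label{s-res}

If $L\in E$, the linearisation at zero annihilates $\cos x$ and $\sin x$, and
we may use \eqref{ineqQ} only away from $u=0$. Near $u=0$ we remove the leading
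part of $\delta(uu_x,v)_H$ from \eqref{energy} by a cubic correction of the
energy.

\begin{proof}[Proof of Theorem~\ref{th-res}]
We keep the setting of Section~\ref{s-conv}. Write $u=z+w$, where $z$ is the
orthogonal projection of $u$ onto the span of $\cos x$ and $\sin x$. All norms
on this span are equivalent, and $zz_x$ is orthogonal to it. Set
$\rho=\|u\|_1$ and $\sigma=\|w\|_1$, so that $\sigma\le\rho\le C$ and
$\|z\|_1\le\rho$.

{\it Step 1. The speed near zero.}
The equation reads
\begin{equation}\label{split}
 v=\Delta^2(w_{xx}+w)+\delta uu_x-\Delta^2(u^3).
\end{equation}
Since $w$ does not contain the frequencies $\pm1$, taking the $\Hd{-4}$ norm
gives $\sigma\le C\|w_{xx}+w\|\le C(r+\rho^2)$. Thus
\begin{equation}\label{rs}
 \|uu_x-zz_x\|_H\le C\|u^2-z^2\|\le C\rho\sigma,
 \qquad \rho\sigma\le C(r+\rho^3).
\end{equation}
Pairing \eqref{split} with $z$ in $H$, we obtain
\begin{align*}
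 c\|z\|_1^4\le\int_\bT z^4\,dx
 &=-(v,z)_H+\delta(uu_x-zz_x,z)_H-\int_\bT(u^3-z^3)z\,dx\\
 &\le C\big(r+(|\delta|+\rho)\rho\sigma\big)\|z\|_1 .
\end{align*}
With \eqref{rs} this gives
$\rho^3\le4\|z\|_1^3+4\rho^2\sigma\le Cr+C(|\delta|+\rho)\rho^3$. So there is a
$\rho_0=\rho_0(L)>0$ such that, for $|\delta|\le\rho_0$,
\begin{equation}\label{cubic}
 \rho^3\le Cr\qquad\hbox{whenever }\rho\le\rho_0 .
\end{equation}

{\it Step 2. The corrected energy.}
Let $G=(zz_x,w)_H$. Then $dG/dt=(zz_x,v)_H+((zz_t)_x,w)_H$. The last term is at
most $C\rho\sigma r$ in modulus, because $z_t$ is the projection of $v$. By the
identity in \eqref{energy} and by \eqref{rs},
\begin{equation}\label{en2}
 \frac d{dt}(\cF-\delta G)\le-r^2+C|\delta|\rho\sigma r
 \le-r^2+C|\delta|(r^2+\rho^3r).
\end{equation}

{\it Step 3. A cut-off.}
Let $\chi=\theta(\rho)$, where $\theta:\bR\to[0,1]$ is smooth, vanishes on
$(-\infty,\rho_0/2]$ and equals $1$ on $[\rho_0,\infty)$. We apply
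Proposition~\ref{p-Q} with $K'=\{f\in K:\|f\|_1\ge\rho_0/2\}$, and assume
$|\delta|\le\min\{\rho_0,\delta_1\}$. The product $Q\,d\chi/dt$ is bounded. It
vanishes unless $\rho_0/2\le\rho\le\rho_0$, and in that range $r\ge c$ by
\eqref{cubic}. So $|Q\,d\chi/dt|\le Cr^2$. Inequality \eqref{cubic} also gives
$\rho^3\le C(\chi+r)$. Hence
\begin{equation}\label{Q2}
 \frac d{dt}(\chi Q)\ge c_0\chi r-Cr^2\ge c_2\rho^3r-C_2r^2
\end{equation}
with positive $c_2$, $C_2$ depending only on $L$.

For $|\delta|$ smaller than some $\delta_2(L)>0$, inequalities \eqref{en2} and
\eqref{Q2} yield
\[
 \frac d{dt}\Big(\cF-\delta G-\frac{\chi Q}{2C_2}\Big)\le-c\rho^3r .
\]
The expression in brackets is bounded, so $\int_2^\infty\rho^3r\,dt<\infty$.
The curve $t\mapsto\|u\|_H^3u$ has speed at most $4\|u\|_H^3r\le C\rho^3r$ in
$H$, and therefore converges. Since $f\mapsto\|f\|_H^3f$ is a homeomorphism of
$H$, the solution $u(t)$ converges in $H$ too. We conclude as in
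Section~\ref{s-main}.
\end{proof}

\end{document}
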